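\documentclass[12pt,aps,prd,preprint,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cms}{\ \text{cm}^3/\text{s}}
\newcommand{\svl}{\langle\sigma_{line}v\rangle}

\begin{document}

\title{A Bright and Dominant Gamma-Ray Line from Bino Dark Matter in the MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fixed-order calculations find that bino dark matter with light sleptons can give a dominant gamma-ray line or an observable one, but not both. We show that the Minimal Supersymmetric Standard Model (MSSM) gives both when a right-handed slepton is heavier than the bino by about $7\times10^{-6}$ of its mass. Long-range lepton exchange then couples a $p$-wave bino pair to the slepton--antislepton ground state, which is resonant at Galactic velocities. We obtain the cross section in closed form, with no need for left-right mixing, CP violation or new couplings. At leading order, at least $84\%$ of the resonant annihilations yield a monoenergetic photon. The ratio of the total cross section to the line cross section is at most $0.73$, close to the minimum of $0.65$ for any heavy gauge singlet. For a 1~TeV bino and stau the line cross section reaches $1.6\times10^{-24}\cms$, a million times the one-loop maximum for unmixed sleptons. H.E.S.S. data already constrain this region.
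\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Gamma-ray line searches have become a sharp test of TeV-scale dark matter. H.E.S.S. has recently reached cross sections of a few times $10^{-28}\cms$ in the inner Galaxy~\cite{HESS}, and the Cherenkov Telescope Array Observatory (CTAO) is expected to go further~\cite{CTAO}. If a line were found with almost no accompanying continuum, one would want to know whether the MSSM could be responsible.

Kumar and Sandick~\cite{KS} addressed this question for a nearly pure bino with light, unmixed sleptons. They found a trade-off. The line competes with the continuum when the sleptons are heavy, but it is then too faint to see. Their largest line cross sections, about $10^{-29}\cms$, occur for sleptons close in mass to the bino. Three-body annihilation then dominates, and the branching fraction to lines is ${\cal O}(1$--$10\%)$, or somewhat more for binos below the $Z$ mass. Later fixed-order studies support this picture. Internal bremsstrahlung is the leading channel in the degenerate limit~\cite{GIV}. Left-right mixing can raise the $\gamma\gamma$ rate by roughly an order of magnitude, but it also opens $s$-wave annihilation to leptons, and the line stays well below experimental sensitivity~\cite{KSTY}.

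In this work we show that the trade-off can be avoided with the same particle content. For a narrow range of bino--slepton splittings, two binos annihilate through the Coulomb ground state of a slepton pair. The line is then up to six orders of magnitude brighter than the one-loop maximum at the same mass, and its branching fraction is $84\%$ or more. The price is a tuned spectrum. As in Ref.~\cite{KS}, we ask what the MSSM allows without imposing naturalness, and we assume that the bino is all of the dark matter.

The idea that a bound state of charged partners can enhance a photon line is due to Pospelov and Ritz~\cite{PR}, whose class of pseudo-degenerate models includes the neutralino--stau system. We claim no priority for it. (We have not compared our formulas with their annihilation estimates, and nothing below relies on those estimates.) Related resonances have been studied for electroweak multiplets~\cite{Hisano,Mahbubani}, for bound states of the dark matter itself~\cite{MRW}, and for charged constituents bound by a new force~\cite{CDL}. A recent general treatment of bound annihilation products assumes an $s$-wave contact transition~\cite{ASY}. For a bino and an unmixed slepton, however, the $s$-wave transition is forbidden, and a contact approximation to the $p$-wave transition is wrong by orders of magnitude. To our knowledge, the long-range $p$-wave calculation given here is new, as are the resulting MSSM rate and its bounds in the presence of $Z$ exchange.

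Section~\ref{sec:genprinc} gives a lower bound on the total-to-line ratio and identifies a spectrum that nearly saturates it. Section~\ref{sec:features} derives the widths of the bound state and the resonant cross section. Section~\ref{sec:analysis} averages over halo velocities, compares the result with data, and extends it beyond the MSSM. We conclude in section~\ref{sec:conclusions}.

\section{General Principles}
\label{sec:genprinc}

We use the variables of Refs.~\cite{Cohen,KS},
\begin{equation}
\sigma_{line}=2\sigma_{\gamma\gamma}+\sigma_{\gamma Z},\qquad
R_{th}=\frac{\langle\sigma_{ann.}v\rangle}{\svl},
\end{equation}
where $\sigma_{ann.}$ is the total annihilation cross section and $v$ is the relative velocity. The bino $\chi$ has mass $m\gg m_Z$. We write $s=\sin\theta_W$, $c=\cos\theta_W$ and $\alpha_Y=g'^2/4\pi$. For numerical values we take $c^2=0.769$ and $\alpha_Y=1/98$, with $\alpha=1/133$ in the Coulomb potential. Note that $1~\text{TeV}^{-2}$ corresponds to $1.167\times10^{-23}\cms$.

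Gauge invariance limits how small $R_{th}$ can be, through the familiar relations between diboson channels (see, e.g., Ref.~\cite{RTW}). If electroweak breaking is negligible in the annihilation amplitude, a pair of singlets has an amplitude $a$ into $BB$, a common amplitude $b$ into each $W^iW^i$, and no amplitude into $BW^3$. For each set of helicities and angles, with a common normalization,
\begin{equation}
\sigma_{line}=2|c^2a+s^2b|^2+2s^2c^2|a-b|^2=2\left(c^2|a|^2+s^2|b|^2\right),
\label{eq:ab}
\end{equation}
while $\sigma_{ann.}\geq|a|^2+3|b|^2$. Since $s^2<3c^2$,
\begin{equation}
R_{th}\geq\frac{1}{2c^2}=0.65,
\label{eq:floor}
\end{equation}
with equality when $BB$ is the only final state.

The following observations show how a bino can approach this limit.
\begin{itemize}
\item A right-handed slepton $\eta$ and its antiparticle annihilate at rest mainly to $BB$. They carry no $SU(2)$ charge, annihilation through an $s$-channel gauge boson vanishes at threshold, and annihilation to leptons through bino exchange is helicity suppressed.
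\item The $\eta\eta^*$ pair has a Coulomb ground state with $J^{PC}=0^{++}$, inverse size $\kappa=\alpha m/2$ and binding energy $E_B=\alpha^2m/4$. It lies at the $\chi\chi$ threshold when $\Delta\equiv m_\eta-m=E_B/2$.
\item An $s$-wave bino pair is CP odd and cannot form this state. A pair in the ${}^3P_0$ wave can.
\item The transition $\chi\chi\to\eta\eta^*$ exchanges a light lepton, so it acts over the whole bound state. For bino momentum $k=mv/2$, the $p$-wave amplitude therefore costs a factor $k/\kappa=v/\alpha\sim0.1$, and not $v\sim10^{-3}$.
\end{itemize}

We thus keep the bino and one right-handed slepton, with $\Delta={\cal O}(\alpha^2m)$. All other superpartners and the additional Higgs bosons are heavy, and left-right mixing is negligible. Apart from the gauge couplings of $\eta$, the interactions are
\begin{equation}
{\cal L}=-y\left(\eta^*\bar\chi P_R\ell+\text{h.c.}\right)-\lambda|\eta|^2|H|^2,\qquad
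y^2=8\pi\alpha_Y,\quad |\lambda|=\tfrac12g'^2|\cos2\beta|.
\label{eq:L}
\end{equation}
Here $\lambda$ is the $D$-term coupling, and we drop its small correction from the lepton Yukawa coupling. The phases of $m$ and $y$ can be absorbed into $\chi$ and $\eta$, so this sector conserves CP. We keep the lepton mass $m_\ell$ general.

The nonresonant rates are known~\cite{loop,VIB,GIV}. With the photon replaced by $B$, the one-loop rate for $m_\ell\ll m$ is
\begin{equation}
(\sigma v)_{BB}=\frac{\alpha_Y^2y^4}{256\pi^3m^2}
\left[\text{Li}_2\!\left(\frac{m^2}{m_\eta^2}\right)-\text{Li}_2\!\left(-\frac{m^2}{m_\eta^2}\right)\right]^2
\leq\frac{\pi^3\alpha_Y^4}{64m^2}=\frac{5.3\times10^{-9}}{m^2},
\label{eq:loop}
\end{equation}
with the maximum at $m_\eta=m$. In the same limit,
\begin{equation}
(\sigma v)_{\bar\ell\ell B}=\frac{\alpha_Yy^4}{64\pi^2m^2}\left(\frac72-\frac{\pi^2}{3}\right),\qquad
(\sigma v)_{\bar\ell\ell}=\frac{y^4}{128\pi m^2}\left(\frac{m_\ell^2}{m^2}+\frac{v^2}{3}\right).
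\end{equation}
The sum of the three rates is dominated by $\bar\ell\ell B$ and equals
\begin{equation}
(\sigma v)_{nr}\simeq\frac{2.3\times10^{-7}}{m^2}=2.7\times10^{-30}\cms\left(\frac{\text{TeV}}{m}\right)^2 .
\label{eq:nr}
\end{equation}
By themselves these processes give $R_{th}\simeq28$, in the range found in Ref.~\cite{KS}.

For later comparison, the one-loop line is largest when all sleptons are degenerate with the bino. Each of the six left-handed states has one quarter of the above $y^2$, and $Y^2=T_3^2=1/4$. In units of the amplitude for one right-handed slepton, $a=27/8$ and $b=3c^2/8s^2$. Equations~(\ref{eq:ab}) and (\ref{eq:loop}) then give, for any unmixed slepton spectrum,
\begin{equation}
(\sigma_{line}v)_{\text{1-loop}}\leq1.1\times10^{-30}\cms\left(\frac{\text{TeV}}{m}\right)^2 .
\label{eq:ceiling}
\end{equation}

\section{Features of the Resonant Scenario}
\label{sec:features}

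The resonance is described by two widths: $\Gamma_{ann.}$, for decay to Standard Model particles, and $\Gamma_{\chi\chi}$, for decay back to binos. We compute both to leading order in the couplings and in $m_Z^2/m^2$, with the binding potential treated to all orders. The ground-state wave function is $\psi(r)$. For a Coulomb potential, $\psi=\psi(0)e^{-\kappa r}$ with $\psi(0)^2=\kappa^3/\pi$.

Decay to Standard Model particles is a short-distance process. Each partial width is $\psi(0)^2$ times the threshold cross section $\sum|{\cal M}|^2/(32\pi m^2)$, with a factor $1/2$ for identical particles. For $\eta\eta^*\to BB$ only the seagull diagram survives, so ${\cal M}=2g'^2\bm\epsilon_1\cdot\bm\epsilon_2$ and $\sum|{\cal M}|^2=8g'^4$. The process $\eta\eta^*\to HH^\dagger$ accounts for $hh$ and the longitudinal gauge bosons, and has $\sum|{\cal M}|^2=2\lambda^2$. Hence
\begin{equation}
\Gamma_{BB}=\frac{2\pi\alpha_Y^2}{m^2}\,\psi(0)^2,\qquad
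\Gamma_{ann.}=(1+\delta)\,\Gamma_{BB},\qquad
\delta=\frac{\lambda^2}{2g'^4}=\frac{\cos^22\beta}{8}.
\label{eq:Gann}
\end{equation}
For Coulomb binding $\Gamma_{BB}=\alpha_Y^2\alpha^3m/4$. The $BB$ width divides among $\gamma\gamma$, $\gamma Z$ and $ZZ$ as $c^4:2s^2c^2:s^4$, so $\Gamma_{line}\equiv2\Gamma_{\gamma\gamma}+\Gamma_{\gamma Z}=2c^2\Gamma_{BB}$. It follows that
\begin{equation}
R_0\equiv\frac{\Gamma_{ann.}}{\Gamma_{line}}=\frac{1+\delta}{2c^2}\leq\frac{9}{16c^2}\simeq0.73,\qquad
\frac{\Gamma_{\gamma\gamma}+\Gamma_{\gamma Z}}{\Gamma_{ann.}}=\frac{1-s^4}{1+\delta}\geq0.84 .
\label{eq:R0}
\end{equation}
These ratios do not depend on $\psi$.

We turn to $\Gamma_{\chi\chi}$. In the center-of-mass frame, let the binos have momenta $\pm\bm k$ and the sleptons $\pm\bm p$. The exchanged lepton carries a momentum of order $\alpha m$ but an energy of at most order $\alpha^2m$, so the exchange is instantaneous at leading order. The mass term in the numerator of its propagator is removed by the chiral projectors. Up to an overall phase, the $t$- and $u$-channel diagrams sum to
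\begin{equation}
{\cal M}=y^2\,\bar v(-\bm k)\left[\bm\gamma\cdot\bm D(\bm k+\bm p)\,P_L+\bm\gamma\cdot\bm D(\bm k-\bm p)\,P_R\right]u(\bm k),\qquad
\bm D(\bm q)=\frac{\bm q}{\bm q^2+m_\ell^2}.
\end{equation}
To write the second diagram in this form we used $\bar v_1\gamma^\mu P_Lu_2=\bar v_2\gamma^\mu P_Ru_1$. Its Fermi minus sign is cancelled by the reversal of the lepton momentum.

For nonrelativistic spinors, $\bar v\bm\gamma u=2\sqrt2\,m\,\bm\epsilon$ in a spin triplet with polarization $\bm\epsilon$, and it vanishes in the singlet. The axial term is odd in $\bm p$ and has no overlap with an $s$-wave bound state. The relevant amplitude is therefore
\begin{equation}
{\cal M}=\sqrt2\,y^2m\;\bm\epsilon\cdot\left[\bm D(\bm k+\bm p)+\bm D(\bm k-\bm p)\right].
\label{eq:MNR}
\end{equation}
The amplitude to form a relativistically normalized bound state of mass $2m$ is
\begin{equation}
{\cal M}_B=\frac{1}{\sqrt m}\int\frac{d^3p}{(2\pi)^3}\,\tilde\psi(p)\,{\cal M},
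\end{equation}
where $\tilde\psi$ is the Fourier transform of $\psi$. The convolution is simplest in position space. Using
\begin{equation}
\int\frac{d^3q}{(2\pi)^3}\,e^{i\bm q\cdot\bm r}\bm D(\bm q)=i\hat{\bm r}\,\frac{(1+m_\ell r)e^{-m_\ell r}}{4\pi r^2},\qquad
\int d\Omega\;\hat{\bm r}\,e^{-i\bm k\cdot\bm r}=-4\pi i\,\hat{\bm k}\,j_1(kr),
\end{equation}
we obtain
\begin{equation}
{\cal M}_B=2\sqrt{2m}\;y^2\,(\bm\epsilon\cdot\hat{\bm k})\,I(k),\qquad
I(k)=\int_0^\infty dr\,j_1(kr)\,(1+m_\ell r)\,e^{-m_\ell r}\,\psi(r).
\label{eq:I}
\end{equation}
The factor $\bm\epsilon\cdot\hat{\bm k}$ identifies the ${}^3P_0$ wave. The spin sum is $\sum|{\cal M}_B|^2=8y^4mI^2$, and so
\begin{equation}
\Gamma_{\chi\chi}(k)=\frac12\,\frac{k}{8\pi(2m)^2}\sum|{\cal M}_B|^2=\frac{8\pi\alpha_Y^2\,k}{m}\,I(k)^2 .
\label{eq:Gin}
\end{equation}
This is the golden-rule rate for a radial transition potential $\alpha_Y(1+m_\ell r)e^{-m_\ell r}/(mr^2)$. That potential is everywhere smaller than the centrifugal term $2/(mr^2)$ by a factor $\alpha_Y/2$ or more, which justifies treating it to first order.

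For the Coulomb wave function we use $\int_0^\infty dr\,j_1(kr)e^{-qr}=k^{-1}[1-(q/k)\arctan(k/q)]$ and its derivative with respect to $q$. The result is
\begin{equation}
I(k)=\frac{\psi(0)}{k}\left[1-\frac{\kappa}{k}\arctan\frac{k}{\kappa+m_\ell}-\frac{m_\ell(\kappa+m_\ell)}{(\kappa+m_\ell)^2+k^2}\right].
\label{eq:Iexact}
\end{equation}
For $k\ll\kappa+m_\ell$ this becomes $I=\psi(0)\,kF/(3\kappa^2)$, which gives
\begin{equation}
\Gamma_{\chi\chi}=\frac{2\alpha_Y^2}{9\alpha}\,F^2\,m\,v^3,\qquad
F=\frac{\kappa^2(\kappa+3m_\ell)}{(\kappa+m_\ell)^3}.
\label{eq:Gsmall}
\end{equation}
For a selectron $F\simeq1$, and for a 1~TeV stau $F=0.757$. The ratio of the two widths is
\begin{equation}
\frac{\Gamma_{\chi\chi}}{\Gamma_{ann.}}=\frac{8F^2}{9(1+\delta)}\,\frac{v^3}{\alpha^4}.
\label{eq:ratio}
\end{equation}
It is of order one at $v\sim\alpha^{4/3}\simeq1.5\times10^{-3}$, which happens to be a typical Galactic velocity. This is why the $p$-wave barrier costs so little.

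As a check, for $m_\ell\gg\kappa$ Eq.~(\ref{eq:Iexact}) reduces to $\psi(0)\,k/(k^2+m_\ell^2)$. This is the contact result, obtained by setting $\bm p=0$ in Eq.~(\ref{eq:MNR}) as is done for stoponium decay to neutralinos~\cite{stoponium}. That limit does not apply here. At $m=1$~TeV and $v=330$~km/s it would overestimate $\Gamma_{\chi\chi}$ by a factor of about $260$ for a stau, and $2\times10^4$ for a selectron.

We can now assemble the cross section. Let $E=mv^2/4$ be the kinetic energy of the binos, and let
\begin{equation}
E_R\equiv\tfrac14mv_R^2=2\Delta-E_B
\label{eq:ER}
\end{equation}
be the position of the pole, with all level shifts included in $E_B$. Decay of a single constituent does not add to the width. The final state $\chi\ell\eta^*$ requires $E>\Delta+m_\ell$, and this fails on resonance for $v_R<\alpha$. The total width is therefore $\Gamma=\Gamma_{ann.}+\Gamma_{\chi\chi}\sim10^{-11}m$, far below the level spacing of order $10^{-5}m$. The single-level Breit--Wigner formula applies, and for a final state $f$ it reads
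\begin{equation}
\sigma_fv=\frac{\pi}{mk}\,\frac{\Gamma_{\chi\chi}(k)\,\Gamma_f}{(E-E_R)^2+\Gamma^2/4}.
\label{eq:BW}
\end{equation}
The prefactor is $\pi v/k^2$ times $1/4$ for the spin average and $2$ for identical initial particles.

It remains to control the departure of $\psi$ from the Coulomb form. Higgs exchange is negligible, since its strength is $\lambda^2(246~\text{GeV})^2/(16\pi m^2)<10^{-5}$ for $m\geq1$~TeV. With $Z$ exchange the potential is
\begin{equation}
V(r)=-\frac{\alpha}{r}\left(1+\frac{s^2}{c^2}\,e^{-m_Zr}\right).
\end{equation}
The second term changes $\psi(0)$ by a fraction of order $(s^2/c^2)\,\alpha m/m_Z$. This is a few percent at 1~TeV but is not small at 10~TeV. We can bound its effect at every mass by a comparison argument of a type familiar from potential models~\cite{GM}.

Write the positive ground state as $\psi=e^{-qr}h(r)$. The Schr\"odinger equation becomes
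\begin{equation}
\left(r^2e^{-2qr}h'\right)'=r^2e^{-2qr}\,h\left[mV(r)+\frac{2q}{r}+mE_B-q^2\right].
\end{equation}
The function $r^2e^{-2qr}h'$ vanishes at $r=0$ and at infinity, so the bracket must change sign. For $q=\kappa$ the bracket is a constant minus a positive multiple of $e^{-m_Zr}/r$. It is increasing, so it changes sign once, from negative to positive, and hence $h'<0$. For $q=\kappa/c^2$ the bracket is a constant plus a positive multiple of $(1-e^{-m_Zr})/r$. It is decreasing, and hence $h'>0$. Therefore
\begin{equation}
e^{-\kappa r/c^2}\leq\frac{\psi(r)}{\psi(0)}\leq e^{-\kappa r},\qquad
\frac{\kappa^3}{\pi}\leq\psi(0)^2\leq\frac{\kappa^3}{\pi c^6},
\label{eq:psibound}
\end{equation}
where the second pair of inequalities follows from the first by normalization.

Thus $\Gamma_{ann.}$ lies between $1$ and $c^{-6}$ times its Coulomb value. At leading order in $k$ we have $j_1(kr)=kr/3$, so the integrand in Eq.~(\ref{eq:I}) is positive. Because $F$ increases with $\kappa$, Eq.~(\ref{eq:psibound}) implies that $I/\psi(0)$ lies between $c^4$ and $1$ times its Coulomb value. Then $\Gamma_{\chi\chi}$ lies between $c^8$ and $c^{-6}$ times its Coulomb value. The combination $\Gamma_{\chi\chi}\Gamma_{ann.}/\Gamma$ increases with both widths and is homogeneous of degree one. Its ratio $K$ to the Coulomb value therefore obeys
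\begin{equation}
0.35\simeq c^8\leq K\leq c^{-6}\simeq2.2
\label{eq:K}
\end{equation}
at every mass, with $K\to1$ for $\alpha m\ll m_Z$. By the variational principle, $E_B$ lies between $\alpha^2m/4$ and $\alpha^2m/(4c^4)$. This shift only moves the value of $\Delta$ at which the resonance occurs.

\section{Parameter Space and Analysis}
\label{sec:analysis}

We take a Maxwellian halo with most probable speed $v_0$. The relative speed then has the distribution $\sqrt{2/\pi}\,v^2v_0^{-3}e^{-v^2/2v_0^2}$. It is convenient to trade $\Delta$ for $x=v_R/v_0$, so that
\begin{equation}
\Delta=\frac{E_B}{2}+\frac{mv_0^2}{8}\,x^2 .
\label{eq:Delta}
\end{equation}
Since $\Gamma\ll E_R$, the resonance factor $[(E-E_R)^2+\Gamma^2/4]^{-1}$ can be replaced by $4\pi\,\delta(v-v_R)/(\Gamma mv)$. Equation~(\ref{eq:BW}) then gives
\begin{equation}
\svl=\frac{4(2\pi)^{3/2}}{m^3v_0^3}\,\frac{\Gamma_{\chi\chi}\Gamma_{line}}{\Gamma_{\chi\chi}+\Gamma_{ann.}}\,e^{-x^2/2}.
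\label{eq:NWA}
\end{equation}
Inserting Eqs.~(\ref{eq:R0}), (\ref{eq:Gsmall}) and (\ref{eq:ratio}), we arrive at our main result,
\begin{equation}
\svl=\frac{8(2\pi)^{3/2}}{9}\,\frac{\alpha_Y^2\,KF^2}{\alpha R_0\,m^2}\;\frac{x^3e^{-x^2/2}}{1+\rho x^3},\qquad
\rho=\frac{8F^2v_0^3}{9(1+\delta)\alpha^4}.
\label{eq:main}
\end{equation}
From now on we set $v_0=220$~km/s and take the least favorable value, $\delta=1/8$. Then
\begin{equation}
\svl=3.1\times10^{-24}\cms\left(\frac{\text{TeV}}{m}\right)^2\frac{KF^2\,x^3e^{-x^2/2}}{1+0.098\,F^2x^3}.
\label{eq:num}
\end{equation}

We use this formula for $0.1\leq x\leq5$. In that range, replacing Eq.~(\ref{eq:Gsmall}) by the full expression~(\ref{eq:Iexact}) changes the rate by about $3\%$ at most. The off-pole part of Eq.~(\ref{eq:BW}) is also small. Its scale is set by the average at $E_R=0$, which is $64\pi\alpha_Y^2F^2\Gamma_{line}/(9\alpha m^3v_0^2)\simeq10^{-5}F^2/m^2$. This is $4\%$ of the pole term at $x=0.1$, and the off-pole part falls as $x^{-4}$ at large $x$.

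The processes that dominate Eq.~(\ref{eq:nr}) proceed from the ${}^1S_0$ wave and do not interfere with the resonance. Adding them gives
\begin{equation}
R_{th}\leq R_0+\frac{(\sigma v)_{nr}}{\svl}.
\end{equation}
For any lepton flavor and $m\geq1$~TeV we have $F^2\geq0.57$. Equation~(\ref{eq:num}) increases with $F$ and has a single maximum in $x$, near $x=3/2$. Its minimum over $0.1\leq x\leq4$ is therefore at an endpoint, and it exceeds $6\times10^{-28}\cms\,(\text{TeV}/m)^2$ even for $K=0.35$. Together with Eq.~(\ref{eq:floor}), this shows that
\begin{equation}
0.65\leq R_{th}<0.74\qquad\text{for }0.1\leq x\leq4 .
\label{eq:Rfinal}
\end{equation}
Out to $x=5$ the same argument gives $R_{th}\lesssim0.8$.

\begin{table}[t]
\caption{The resonant line for a stau, from Eq.~(\ref{eq:num}) with $x=3/2$ and Coulomb binding. $Z$ exchange multiplies the fourth column by the factor $K$ of Eq.~(\ref{eq:K}). The fifth column is Eq.~(\ref{eq:ceiling}). The last is the 95\% C.L. limit for an Einasto profile~\cite{HESS}, doubled to match our definition of $\sigma_{line}$. Cross sections are in cm$^3$/s.}
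\label{tab:rates}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m$ (TeV) & $\Delta$ (MeV) & $F^2$ & $\svl$ & one-loop maximum & H.E.S.S. limit\\
\hline
1 & 7.2 & 0.57 & $1.6\times10^{-24}$ & $1.1\times10^{-30}$ & $4.6\times10^{-28}$\\
2.9 & 21 & 0.90 & $2.8\times10^{-25}$ & $1.3\times10^{-31}$ & $1.3\times10^{-27}$\\
10 & 72 & 0.99 & $2.5\times10^{-26}$ & $1.1\times10^{-32}$ & $4.8\times10^{-27}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:rates} compares the rate near its peak with the one-loop maximum and with data. The enhancement is about $10^6$ at each mass, and it remains about $5\times10^5$ or more for the smallest allowed $K$. The center of the resonance is in fact too bright. At $m=1$~TeV, Eq.~(\ref{eq:num}) with $K=1$ gives $1.8\times10^{-27}\cms$ at $x=0.1$ and $8\times10^{-27}\cms$ at $x=4$. For an Einasto profile with a position-independent $v_0$, H.E.S.S. therefore excludes this whole interval. By Eq.~(\ref{eq:Delta}), it is a band of splittings $1.1$~MeV wide that begins near $\Delta=7.1$~MeV.

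As $x$ increases from $3/2$ to $5$, the rate falls continuously by four orders of magnitude while $R_{th}$ barely changes. At each mass in the table it thus passes through the range just below the present limit. For example, $m=10$~TeV and $x=3$ give
\begin{equation}
\svl=2.5\,K\times10^{-27}\cms,\qquad R_{th}=0.73 .
\label{eq:bench}
\end{equation}
For $K=1$ this is half the H.E.S.S. limit, in a mass range where CTAO expects to improve on earlier limits by up to an order of magnitude~\cite{CTAO}. Any other value of $K$ allowed by Eq.~(\ref{eq:K}) gives the same rate at a different $x$. Such a signal would have no resonant counterpart in dwarf galaxies, where velocities are far below $v_R$.

We next comment on other constraints. The heavy stops that fix the Higgs mass play no part in the calculation. A stau with $\Delta<m_\tau$ is long-lived~\cite{Jittoh}, and CMS excludes pair-produced long-lived staus up to $0.69$~TeV~\cite{CMS}, below the masses considered here. To avoid disturbing nucleosynthesis the stau should decay within about $10^3$~s. A small mixing angle $\theta$ with the right-handed selectron is enough, since $\Gamma(\tilde\tau\to\chi e)\simeq2\alpha_Y\theta^2\Delta^2/m$~\cite{PR,APP}. For the example in Eq.~(\ref{eq:bench}), $\theta=10^{-6}$ gives a lifetime below $10^{-4}$~s and has no effect on the resonance. If $\Delta\lesssim20$~MeV, capture of dark matter by nuclei also bounds $\theta$ from above~\cite{APP}. Capture is kinematically closed for this example.

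Degeneracy also enhances photon-mediated elastic scattering~\cite{PR,anapole}. The enhancement is cut off by the lepton mass, which is our reason for choosing the stau. As a dimensional estimate, the anapole moment is ${\cal A}\sim ey^2/(16\pi^2mm_\tau)$. The cross section on protons, of order $\alpha{\cal A}^2m_p^2v^2$, is then $10^{-50}$~cm$^2$ or less at 10~TeV. We have not performed a full direct detection analysis. In addition, binos this heavy are overproduced in standard freeze-out even with slepton coannihilation~\cite{EFO}. We therefore assume a different thermal history, as is also required for the points of Ref.~\cite{KS} that fail its relic density cut.

Finally, the calculation extends to any singlet Majorana fermion with the interactions of Eq.~(\ref{eq:L}) and arbitrary perturbative $y$ and $\lambda$. One replaces $\alpha_Y$ by $y^2/8\pi$ in Eqs.~(\ref{eq:Gin}) and (\ref{eq:Gsmall}), and uses $\delta=\lambda^2/2g'^4$. For $\lambda=0$ the resonance saturates Eq.~(\ref{eq:floor}). A larger $y$ brings only a modest gain. For Coulomb binding, Eq.~(\ref{eq:NWA}) never exceeds $4(2\pi)^{3/2}\Gamma_{line}/(mv_0)^3=2.7/m^2$, and the MSSM coupling already gives $0.22/m^2$ for $F=1$. The peak MSSM rate is about a hundred times larger than Eq.~(\ref{eq:ceiling}) even after that bound is multiplied by $10^4$, the enhancement that Ref.~\cite{KS} obtains from non-supersymmetric couplings.

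\section{Conclusions}
\label{sec:conclusions}

We have shown that a pure bino in the MSSM can produce a gamma-ray line that is both observable and the dominant annihilation signal. If a right-handed slepton lies about $\alpha^2m/8$ above the bino, lepton exchange converts a ${}^3P_0$ bino pair into a slepton bound state, which decays mainly to hypercharge gauge bosons. The rate is given by Eq.~(\ref{eq:main}), and Eq.~(\ref{eq:K}) bounds the effect of $Z$ exchange at every mass.

For potentially observable lines, this lowers $R_{th}$ from ${\cal O}(10$--$100)$ to about $0.73$, against a minimum of $0.65$ for any heavy singlet. It raises the branching fraction to lines from ${\cal O}(1$--$10\%)$ to $84\%$ or more, and it raises the largest line cross section at fixed mass by about six orders of magnitude.

These are leading-order results. They require the slepton mass to be tuned to about one part in $10^6$, and the examples need a nonstandard thermal history. The rate also depends on the halo velocity distribution, although the branching fractions of the resonance do not. Within these conditions, a bright TeV line with almost no continuum would be compatible with the MSSM, and would point to a slepton within about $10^{-5}$ of the dark matter mass.

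\end{document}
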